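\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\J}{\mathcal{J}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\title{Exact lifespan asymptotics for semilinear wave equations with the threshold scale-invariant damping in every space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider semilinear wave equations with scale-invariant damping, at the value of the damping constant for which the Fujita exponent equals the shifted Strauss exponent. In two space dimensions, Imai, Kato, Takamura and Wakasa found the order of the lifespan under sign conditions on the data. We treat every dimension $n\ge1$ and all compactly supported energy data. For the critical power, the logarithm of the lifespan is asymptotic to an explicit multiple of $\e^{-1/n}$, or of $\e^{-(n+2)/(n(n+1))}$ if a total integral of the data vanishes. The constant is the blow-up time of a second order ordinary differential equation, and it is new even for $n=2$. We also obtain sharp sub-critical lifespan estimates without sign conditions, and global existence above the critical power.
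\end{abstract}

\section{Introduction}
This paper deals with the Cauchy problem
\begin{equation}\label{IVP}
\left\{\begin{array}{ll}
\displaystyle v_{tt}-\Delta v+\frac{\mu}{t}v_t=|v|^p&\mbox{in }\R^n\times[1,\infty),\\[2mm]
v(x,1)=\e f(x),\quad v_t(x,1)=\e g(x),&x\in\R^n,
\end{array}\right.
\end{equation}
for a real valued $v$, where $\mu>0$, $p>1$ and $\e>0$ is small. A translation of time gives the equivalent problem with damping $\mu v_t/(1+t)$ and data at $t=0$. The pair $(f,g)\in H^1\times L^2$ is fixed, compactly supported and not identically zero. We write $T(\e)$ for the maximal existence time of the energy solution.

The critical power of (\ref{IVP}) is conjectured to be $\max\{p_F(n),p_S(n+\mu)\}$. Here $p_F(n)=1+2/n$ is the Fujita exponent, and the Strauss exponent $p_S(n)$ is the positive root of
\[
\gamma(p,n):=2+(n+1)p-(n-1)p^2.
\]
The two candidates coincide exactly when $\mu$ equals
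\[
\mu_0(n):=\frac{n^2+n+2}{n+2},
\]
the threshold between the wave-like and the heat-like range. For the blow-up part of the conjecture, see Wakasugi \cite{Wk}, Ikeda and Sobajima \cite{IS}, and Tu and Lin \cite{TL}. Global existence at $\mu=\mu_0(n)$ is due to D'Abbicco \cite{D21} for $n=1$, to D'Abbicco, Lucente and Reissig \cite{DLR} for $n=2$, and very recently to Li and Yin \cite{LY1,LY2} for $n=3$. For $n\ge4$, the existence results known to us concern other values of $\mu$, such as $\mu\ge n+2$ in D'Abbicco \cite{D15}.

For the critical power, $\log T(\e)$ is expected to be of order $\e^{-(p-1)}$ if $\mu>\mu_0(n)$, and of order $\e^{-p(p-1)}$ if $\mu<\mu_0(n)$. For $\mu=2$, see Wakasa \cite{Wa} and Kato, Takamura and Wakasa \cite{KTW} in one dimension, and Kato and Sakuraba \cite{KS} in three.

The closest work to ours is that of Imai, Kato, Takamura and Wakasa \cite{IKTW} on the threshold case $n=\mu=2$, in which $tv$ solves an undamped equation. They discovered that, for $p=2$, the order of $\log T(\e)$ is $\e^{-1/2}$ or $\e^{-2/3}$ according as $\int(f+g)dx$ is non-zero or zero. They also found the orders of $T(\e)$ for $1<p<2$. Their upper bounds require one of the following conditions:
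\[
\begin{array}{lll}
1<p<2:&f\equiv0,\ g\ge0,&\mbox{or}\quad f+g\equiv0,\ f\ge0;\\
p=2:&\int(f+g)dx>0,&\mbox{or}\quad f+g\equiv0,\ \int f\,dx<0.
\end{array}
\]
Lai, Schiavone and Takamura \cite{LST} proved sub-critical upper bounds in all dimensions under pointwise sign conditions. They remarked that the critical lifespan at $\mu=\mu_0(n)$ should be exceptional, but did not propose a formula. For $n\ne2$, the best bound we know at this point is the heat-like one, $\log T(\e)\le C\e^{-(p-1)}$; see Palmieri \cite{P} and Tsutaya and Wakasugi \cite{TW}.

The purpose of this paper is to determine the lifespan at $\mu=\mu_0(n)$ in every dimension, without sign or symmetry conditions. Put
\begin{equation}\label{m}
m:=\int_{\R^n}\Big\{f(x)+\frac{g(x)}{\mu-1}\Big\}dx.
\end{equation}
For $p=p_F(n)=p_S(n+\mu)$ we prove that
\begin{equation}\label{goal1}
\begin{array}{ll}
\displaystyle\lim_{\e\to0}\e^{1/n}\log T(\e)=S_\pm&\mbox{if }\pm m>0,\\[2mm]
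\displaystyle\lim_{\e\to0}\e^{(n+2)/(n(n+1))}\log T(\e)=S_0&\mbox{if }m=0,
\end{array}
\end{equation}
with the constants $S_\pm,S_0\in(0,\infty)$ given in (\ref{Spm}) and (\ref{S0}). For $1<p<p_F(n)$ we prove that
\begin{equation}\label{goal2}
T(\e)\asymp\left\{\begin{array}{ll}
\e^{-(p-1)/(2-n(p-1))}&\mbox{if }m\ne0,\\
\e^{-2p(p-1)/\gamma(p,n+\mu)}&\mbox{if }m=0,
\end{array}\right.
\end{equation}
where $\asymp$ means that the ratio lies between two positive constants. The only case left out is $n=1$, $m=0$, $p\le3/2$, about which we make no claim. We also show global existence for $p_F(n)<p<(n+1)/(n-1)$. This confirms the conjectured critical power at the threshold in all dimensions.

For $n=2$, (\ref{goal1}) and (\ref{goal2}) remove all the conditions listed above and identify the critical constants. For instance, with the beta function $B$,
\[
S_+=\sqrt{\frac{2\pi}{3|m|}}\,B\Big(\frac16,\frac12\Big),\qquad S_-=\sqrt3\,S_+\qquad(n=2).
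\]
Thus a negative total integral delays the blow-up, by the factor $\sqrt3$ in $\log T(\e)$.

The idea behind (\ref{goal1}) is the following. At distance $e^\tau$ from the light cone, $v$ is close to $Y(\tau)W$. Here $W$ is the self-similar solution of the linear equation, and $Y(\tau)$ is the mass accumulated up to time $e^\tau$. At the threshold, every dyadic layer along the cone contributes equally to $\int W^pdx$. Hence $Y'$ is an integral of $|Y|^p$, which leads to $Y''=\kappa|Y|^p$.

The pointwise method of John \cite{J} used in \cite{IKTW} relies on the positivity of the fundamental solution, which fails in high dimensions. We estimate instead the $L^{p+1}$ norm on each layer. The use of $L^{p+1}$ goes back to Strauss \cite{St}, and its combination with weights in $t-|x|$ to Georgiev, Lindblad and Sogge \cite{GLS}. We also use the Bessel representation of Wirth \cite{Wi}, the radiation field of Friedlander \cite{F}, and a test function argument as in Zhang \cite{Z}. Exact limits of rescaled lifespans for undamped equations appear in Lindblad \cite{L}.

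Section 2 contains the theorems and the linear estimates. The lower bounds and global existence are proved in Section 3, and the upper bounds in Section 4.

\section{Theorems and preliminaries}
From now on $n\ge1$, $\mu=\mu_0(n)$, and $(f,g)\ne(0,0)$ belongs to $H^1\times L^2$ and is supported in $\{|x|\le k\}$. We may assume that $k\ge1$ is a power of $2$. Let $v_L$ solve the linear homogeneous equation with data $(f,g)$ at $t=1$. We set
\[
\nu:=\frac{\mu-1}{2}=\frac{n^2}{2(n+2)},\qquad a:=\frac{n}{n+2}=\frac1{p_F(n)},
\]
so that
\begin{equation}\label{rel}
\nu-\frac n2=-a,\qquad \nu+\frac n2=\frac{\mu+n-1}{2}=n-a.
\end{equation}
Since $2\nu=n-2+4/(n+2)$, the number $\nu$ is never an integer. For $p=p_F(n)$ define
\[
c_0:=\frac{\Gamma(\nu+1)}{\pi^{n/2}\Gamma(1-a)},\qquad \kappa:=\frac{|\mathbf S^{n-1}|\,c_0^p}{4\nu}\qquad(|\mathbf S^0|=2),
\]
\begin{align}
S_\pm&:=\Big(\frac{p+1}{2\kappa}\Big)^{1/2}|m|^{-1/n}\int_{\pm1}^\infty\frac{du}{\sqrt{|u|^pu\mp1}},\label{Spm}\\
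S_0&:=\Big(\frac{p+1}{2\kappa}\Big)^{1/(p+1)}G^{-1/(n+1)}\int_0^\infty\frac{du}{\sqrt{1+u^{p+1}}},\label{S0}
\end{align}
where, for $m=0$,
\begin{equation}\label{G}
G:=\lim_{t\to\infty}\frac{t^2}{2\nu}\int_{\R^n}|v_L(x,t)|^pdx.
\end{equation}
Lemma \ref{rad} shows that this limit exists and is positive and finite. For $n=2$ one has $\kappa=1/(4\pi)$.

We first state the existence results.

\begin{thm}\label{T1}
Let $\pm m>0$. If $1<p<p_F(n)$, there is $c>0$ such that $T(\e)\ge c\e^{-(p-1)/(2-n(p-1))}$ for all small $\e$. If $p=p_F(n)$, then
\[
\liminf_{\e\to0}\e^{1/n}\log T(\e)\ge S_\pm.
\]
\end{thm}

\begin{thm}\label{T2}
Let $m=0$, and assume $p>3/2$ if $n=1$. If $1<p<p_F(n)$, there is $c>0$ such that $T(\e)\ge c\e^{-2p(p-1)/\gamma(p,n+\mu)}$ for all small $\e$. If $p=p_F(n)$, then
\[
\liminf_{\e\to0}\e^{(n+2)/(n(n+1))}\log T(\e)\ge S_0.
\]
\end{thm}

\begin{thm}\label{T3}
Let $p_F(n)<p<(n+1)/(n-1)$, with no upper restriction if $n=1$. Then $T(\e)=\infty$ for all small $\e$.
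\end{thm}

The next two theorems give the matching upper bounds, under the same hypotheses.

\begin{thm}\label{T4}
Let $\pm m>0$. If $1<p<p_F(n)$, there is $C>0$ such that $T(\e)\le C\e^{-(p-1)/(2-n(p-1))}$ for all small $\e$. If $p=p_F(n)$, then
\[
\limsup_{\e\to0}\e^{1/n}\log T(\e)\le S_\pm.
\]
\end{thm}

\begin{thm}\label{T5}
Let $m=0$, and assume $p>3/2$ if $n=1$. If $1<p<p_F(n)$, there is $C>0$ such that $T(\e)\le C\e^{-2p(p-1)/\gamma(p,n+\mu)}$ for all small $\e$. If $p=p_F(n)$, then
\[
\limsup_{\e\to0}\e^{(n+2)/(n(n+1))}\log T(\e)\le S_0.
\]
\end{thm}

In the rest of the paper $1<p<(n+1)/(n-1)$, a range which contains $p_F(n)$. We put
\begin{gather*}
q:=p+1,\qquad\theta:=1-\frac2q,\qquad d:=\frac{(n-1)\theta}{2},\\
\sigma:=1-ap,\qquad b:=2-n(p-1)=(n+2)\sigma,\\
\delta_0:=\min\{1,2\nu\},\qquad\delta_1:=\frac{a-d}{2},\qquad\delta:=\min\{\delta_0,\delta_1\}.
\end{gather*}
Then $q'=q/p$, $\theta<1/n$ and $0\le d\le(n-1)/(2n)<a<1$. Also $\delta_0=1$ for $n\ge2$, and $\delta_0=1/3$ for $n=1$. The positive constants $c,C$ never depend on $\e$, on time variables, or on dyadic indices.

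Since $H^1\subset L^{2p}$, the standard energy method gives a unique maximal solution $v\in C([1,T);H^1)\cap C^1([1,T);L^2)$, where $T=T(\e)$. It is supported in $|x|\le t+k-1$. The energy $\int\{\frac12v_t^2+\frac12|\nabla v|^2-\frac1q|v|^pv\}dx$ does not increase, so
\begin{equation}\label{cont}
T<\infty\quad\Longrightarrow\quad\sup_{t<T}\|v(t)\|_{L^q}=\infty.
\end{equation}
If $w$ is compactly supported in $x$ and solves the linear equation with source $N$, then $M(t)=\int w\,dx$ satisfies
\begin{equation}\label{mass}
\frac{d}{dt}\Big(M+\frac{t}{2\nu}M'\Big)=\frac{t}{2\nu}\int N\,dx.
\end{equation}

Next we introduce the weights. Let $\beta(x,t):=t+k-|x|$, so that $\beta\ge1$ on the support of $v$. For integers $j\ge0$ define the layers
\[
A_j(t):=\{x:2^j\le\beta(x,t)<2^{j+1}\}.
\]
They are empty unless $2^j\le t+k$, and $|A_j(t)|\le Ct^{n-1}2^j$. Indices of empty layers are always omitted. Set
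\begin{align*}
[w]_{j,t}&:=t^{n-a}2^{ja}(t^{n-1}2^j)^{-1/q}\|w\|_{L^q(A_j(t))},\\
\la N\ra_{j,s}&:=s^2\sum_{i\le j}(s^{n-1}2^i)^{1/q}\|N\|_{L^{q'}(A_i(s))}.
\end{align*}
A bound $|w|\le t^{-(n-a)}2^{-ja}$ on $A_j(t)$ gives $[w]_{j,t}\le C$. Direct computation and H\"older's inequality yield
\begin{gather}
\la|w|^p\ra_{j,s}=s^b\sum_{i\le j}(2^i/s)^\sigma[w]_{i,s}^p,\label{power}\\
s^2\sum_{i\le j}\|N\|_{L^1(A_i(s))}\le C\la N\ra_{j,s},\qquad
s^2\|w\|_{L^p(A_j(s))}^p\le Cs^b(2^j/s)^\sigma[w]_{j,s}^p.\label{holder}
\end{gather}

We now describe the linear propagator. For $\alpha=\pm\nu$ let $\J_\alpha(z):=\Gamma(\alpha+1)(z/2)^{-\alpha}J_\alpha(z)$, an even entire function with $\J_\alpha(0)=1$. We use three classical facts.

(a) For $z\ge1/2$ one has $\J_\alpha(z)=z^{-\alpha-1/2}\sum_\pm e^{\pm iz}h_\pm(z)$ with $|h_\pm^{(l)}(z)|\le C_lz^{-l}$; see \cite{Wat}.

(b) Let $\chi_+^z(u)=u_+^z/\Gamma(z+1)$, continued analytically in $z$. Then $\J_\alpha(t|\xi|)$ is the Fourier transform of the distribution
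\begin{equation}\label{Walpha}
W_\alpha(x,t)=\pi^{-n/2}\Gamma(\alpha+1)\,t^{-2\alpha}\chi_+^{\alpha-n/2}(t^2-|x|^2);
\end{equation}
see \cite{GS}. It has total mass $1$ and is supported in $|x|\le t$.

(c) Call $h$ a \emph{$\lambda$-bump} if it is supported in $\lambda/2\le|\xi|\le2\lambda$ and $|\nabla^lh|\le C_l\lambda^{-l}$. Stationary phase (see \cite{So}) gives
\[
\Big|\int e^{ix\cdot\xi+i\tau|\xi|}h(\xi)d\xi\Big|\le C\lambda^n(\lambda|\tau|)^{-(n-1)/2}.
\]

The functions $\J_\nu(t|\xi|)$ and $t^{-2\nu}\J_{-\nu}(t|\xi|)$ solve the Fourier transformed linear equation, with Wronskian $-2\nu t^{-\mu}$. Hence the solution with data $(0,N)$ at time $s$ is $E(t,s)N$, where $E(t,s)$ has the multiplier
\begin{equation}\label{E}
\frac{s}{2\nu}\Big\{\J_{-\nu}(s|\xi|)\J_\nu(t|\xi|)-\Big(\frac st\Big)^{2\nu}\J_\nu(s|\xi|)\J_{-\nu}(t|\xi|)\Big\}.
\end{equation}
By finite speed of propagation, its kernel is supported in $|x|\le t-s$. Our profile is
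\[
W(x,t):=\left\{\begin{array}{ll}c_0t^{-2\nu}(t^2-|x|^2)^{-a}=W_\nu(x,t)&\mbox{if }\beta\ge8k,\\0&\mbox{otherwise}.\end{array}\right.
\]
If $2^j\ge8k$, then $W\asymp t^{-(n-a)}2^{-ja}$ on $A_j(t)$. In particular $[W]_{j,t}\le C$ for all $j$.

In the next two lemmas, $1\le s<t$ and $N\in L^2$ is supported in $|x|\le s+k-1$.

\begin{lem}\label{far}
If $2^j\ge8ks$, then
\[
\Big[E(t,s)N-\frac{s}{2\nu}\Big(\int N\,dx\Big)W\Big]_{j,t}\le\frac Cs\Big(\frac{s}{2^j}\Big)^{\delta_0}\la N\ra_{j,s}.
\]
\end{lem}

\begin{proof}
Let $x\in A_j(t)$ and $|x'|\le3ks$. Then $2^{j-1}\le t-|x-x'|\le2^{j+2}$. So $W_{\pm\nu}(\cdot,t)$ is smooth near $x-x'$, and (\ref{Walpha}) and (\ref{rel}) give
\begin{align*}
|\nabla^lW_\nu(x-x',t)|&\le C_lt^{-(n-a)}2^{-ja}2^{-jl},\\
(s/t)^{2\nu}|\nabla^lW_{-\nu}(x-x',t)|&\le C_lt^{-(n-a)}2^{-ja}2^{-jl}(s/2^j)^{2\nu}.
\end{align*}
The distribution $W_\alpha(\cdot,s)=s^{-n}W_\alpha(\cdot/s,1)$ has some finite order $l_0$. Its action on a smooth $\phi$ is therefore at most $C\sum_{l\le l_0}s^l\sup_{|x''|\le2s}|\nabla^l\phi(x'')|$. By (\ref{E}), the kernel of $E(t,s)$ is
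\[
\mathcal K=\frac{s}{2\nu}\big\{W_{-\nu}(s)*W_\nu(t)-(s/t)^{2\nu}W_\nu(s)*W_{-\nu}(t)\big\}.
\]
Let $|x'|\le ks$. In the first term we use the mass $1$ of $W_{-\nu}(s)$ and take $\phi(x'')=W_\nu(x-x'-x'',t)-W_\nu(x,t)$. The second term is estimated directly. We obtain
\[
\Big|\mathcal K(x-x')-\frac{s}{2\nu}W(x,t)\Big|\le Cs\,t^{-(n-a)}2^{-ja}\Big\{\frac{s}{2^j}+\Big(\frac{s}{2^j}\Big)^{2\nu}\Big\}.
\]
The support of $N$ lies in $|x'|\le ks$ and meets only layers $A_i(s)$ with $i\le j$. Integrating against $N$ and using (\ref{holder}), we get the lemma.
\end{proof}

\begin{lem}\label{near}
If $2^j\le8ks$, then
\[
[E(t,s)N]_{j,t}\le\frac Cs\Big(1-\frac st\Big)^{-d}\Big(\frac{2^j}{s}\Big)^{\delta_1}\la N\ra_{j,s}.
\]
\end{lem}

\begin{proof}
If $|x-x'|\le t-s$, then $\beta(x',s)\le\beta(x,t)$. So only the layers $A_i(s)$ with $i\le j$ contribute, and we may assume that $N$ is supported in one of them. Write $R=2^j$. Take a smooth radial partition of unity $\sum_\lambda\varphi(\xi/\lambda)=1$, where $\lambda=2^l/s$ with $l\in\mathbf Z$, and $\varphi$ is supported in $1/2\le|\xi|\le2$. Let $E_\lambda$ be the corresponding pieces of $E(t,s)$.

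\emph{Low frequencies: $\lambda\le1/s$.} The multiplier (\ref{E}) is $O(s)$ for $|\xi|\le2/t$. So the pieces with $\lambda\le1/t$ together have a kernel bounded by $Cst^{-n}$. For $1/t<\lambda\le1/s$, apply (a) to $\J_{\pm\nu}(t|\xi|)$ and note that
\[
(s/t)^{2\nu}(t|\xi|)^{\nu-1/2}=(s|\xi|)^{2\nu}(t|\xi|)^{-\mu/2}.
\]
The multiplier of $E_\lambda$ is then $s(\lambda t)^{-\mu/2}\sum_\pm e^{\pm it|\xi|}h_\pm(\xi)$ with $\lambda$-bumps $h_\pm$. By (c) and (\ref{rel}), its kernel is bounded by $Cst^{-(n-a)}\lambda^a$. Thus the whole low frequency part has a kernel bounded by $Cs^{1-a}t^{-(n-a)}$. By (\ref{holder}), it contributes at most $Cs^{-1}(R/s)^a\la N\ra_{j,s}$, which is admissible because $R\le8ks$.

\emph{High frequencies: $\lambda\ge2/s$.} By (a), the multiplier of $E_\lambda$ is a sum of four terms $(s/t)^{\mu/2}\lambda^{-1}e^{i(\pm t\pm s)|\xi|}h(\xi)$ with $\lambda$-bumps $h$. Interpolation between Plancherel's theorem and (c) gives
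\begin{equation}\label{disp}
\|E_\lambda\|_{L^{q'}\to L^q}\le C(s/t)^{\mu/2}(t-s)^{-d}\lambda^{-1+(n+1)\theta/2}.
\end{equation}
We gain further from the thinness of the layers. Let $P_\lambda$ be convolution with $\lambda^n\phi(\lambda x)$, where $\phi$ is an even Schwartz function with $\hat\phi=1$ on $\mbox{supp}\,\varphi$. A spherical shell $A$ of thickness at most $\rho$ meets any ball of radius $r$ in a set of measure at most $C\rho r^{n-1}$. Hence $P_\lambda1_A$ has norm at most $C\min\{1,\lambda\rho\}$ on $L^\infty$, and at most $C$ on $L^1$. By interpolation and duality,
\[
\|P_\lambda1_A\|_{L^{q'}\to L^{q'}}=\|1_AP_\lambda\|_{L^q\to L^q}\le C\min\{1,\lambda\rho\}^{1/q}.
\]
Since $E_\lambda=P_\lambda E_\lambda P_\lambda$ and $1/q=(1-\theta)/2$, it follows from (\ref{disp}) that
\[
\|E_\lambda N\|_{L^q(A_j(t))}\le C(s/t)^{\mu/2}(t-s)^{-d}\,2^{i/q}\lambda^{-(1-n\theta)/2}\min\{1,\lambda R\}^{1/q}\|N\|_{L^{q'}}.
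\]
Because $n\theta<1$, the sum of $\lambda^{-(1-n\theta)/2}$ over $\lambda\ge1/R$ is at most $CR^{(1-n\theta)/2}$. For $2/s\le\lambda<1/R$ we have
\[
\lambda^{-(1-n\theta)/2}(\lambda R)^{1/q}=R^{(1-n\theta)/2}(\lambda R)^d\le R^{(1-n\theta)/2},
\]
and there are at most $C\log(2+s/R)$ such $\lambda$. Finally we insert the weights, using
\[
n-a-\frac{n-1}{q}-\frac\mu2=d,\quad \frac\mu2-\frac{n-1}{q}=1-a+d,\quad a-\frac1q+\frac{1-n\theta}{2}=a-d.
\]
The high frequencies thus contribute at most
\[
Cs^{-1}(1-s/t)^{-d}(R/s)^{a-d}\log(2+s/R)\la N\ra_{j,s}.
\]
Since $\delta_1<a-d$, the proof is complete.
\end{proof}

\begin{lem}\label{free}
Let $z:=v_L-mW$. For $t\ge1$ and $j\ge0$, with $C$ independent of the data,
\[
[z]_{j,t}\le C2^{-j\delta_0}\|(f,g)\|_{H^1\times L^2},\qquad[v_L]_{j,t}\le C\|(f,g)\|_{H^1\times L^2}.
\]
\end{lem}

\begin{proof}
For $t\le2$ this follows from the energy estimate and $H^1\subset L^q$. Let $\psi(t)$ be smooth, equal to $0$ near $t=1$ and to $1$ for $t\ge2$. Then $\psi v_L$ has zero data and the source $H=\psi''v_L+2\psi'\partial_tv_L+\mu t^{-1}\psi'v_L$, which is bounded in $L^2$ by the norm of the data. Applying (\ref{mass}) to $v_L$ and to $\psi v_L$, we have for $t\ge2$
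\begin{equation}\label{H}
v_L(t)=\int_1^2E(t,s)H(s)ds,\qquad\frac1{2\nu}\int_1^2s\int H\,dx\,ds=m.
\end{equation}
Now use Lemma \ref{far} if $2^j\ge16k$, and Lemma \ref{near} if $2^j\le8k$.
\end{proof}

\begin{lem}\label{rad}
Let $m=0$. There are $R,c>0$ such that, for all large $t$,
\begin{equation}\label{front}
t^2\int_{\beta<R}|v_L(x,t)|^pdx\ge ct^{b-\sigma}.
\end{equation}
If $p=p_F(n)$, the limit (\ref{G}) exists and $0<G<\infty$.
\end{lem}

\begin{proof}
Put $V_t(\beta,\omega):=t^{n-a}v_L((t+k-\beta)\omega,t)$ for $\omega\in\mathbf S^{n-1}$. We first show, for arbitrary $m$, that $V_t$ converges in $L^q([1,R]\times\mathbf S^{n-1})$ for every $R$. By Lemma \ref{free}, the map from the data to $V_t$ is bounded uniformly in $t\ge2R$. So we may assume that the data are smooth. Then (\ref{H}) and (\ref{E}) give
\[
v_L(t)=W_\nu(t)*\phi_1+t^{-2\nu}W_{-\nu}(t)*\phi_2\qquad(t\ge2)
\]
with fixed $\phi_1,\phi_2\in C_0^\infty$. By (\ref{Walpha}), (\ref{rel}) and homogeneity, $V_t$ is a linear combination, with constant coefficients, of the pairings $\la\chi_+^{-a}(\Phi_t),\phi_1\ra$ and $\la\chi_+^{a-n}(\Phi_t),\phi_2\ra$, where
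\[
\Phi_t(x')=\beta-k+\omega\cdot x'-\frac{|(k-\beta)\omega-x'|^2}{2t}.
\]
Here $\Phi_t$ converges in $C^\infty_{\rm loc}$, and $\omega\cdot\nabla\Phi_t\to1$. Integrating by parts in the direction $\omega$, with $(\chi_+^{z+1})'=\chi_+^z$, we may replace both distributions by continuous functions. Hence $V_t$ converges uniformly for $\beta\le R$.

Call the limit $\mathcal F$, and let $m=0$. If $1\le r\le q$ and $r(a+\delta_0)>1$, then Lemma \ref{free} and H\"older's inequality bound $t^{r(n-a)-n+1}\|v_L\|^r_{L^r(A_j(t))}$ by the summable sequence $C2^{j(1-r(a+\delta_0))}$. Therefore
\begin{equation}\label{Lr}
\lim_{t\to\infty}t^{r(n-a)-n+1}\|v_L(t)\|_{L^r}^r=\|\mathcal F\|^r_{L^r([1,\infty)\times\mathbf S^{n-1})}<\infty.
\end{equation}
For $r=2$ the power of $t$ is $\mu$. If $\xi\ne0$ and $(\hat f,\hat g)(\xi)\ne0$, the asymptotics of $J_{\pm\nu}$ show that $t^{\mu/2}\hat v_L(\xi,t)$ equals, up to $o(1)$, a non-trivial combination of $\cos(t|\xi|\pm\nu\pi/2-\pi/4)$. These two functions are independent since $\nu\notin\mathbf Z$. So the time averages of $t^\mu|\hat v_L(\xi,t)|^2$ have a positive limit. Fatou's lemma and (\ref{Lr}) now give $\mathcal F\ne0$.

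This implies (\ref{front}), because $b-\sigma=n+1-p(n-a)$. For $r=p=p_F(n)$ the power of $t$ in (\ref{Lr}) is $2$, so $G=\|\mathcal F\|_{L^p}^p/(2\nu)$.
\end{proof}

\section{Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}}
For the solution $v$ of (\ref{IVP}) and $1\le t<T$, define
\[
y(t):=\e m+\frac1{2\nu}\int_1^ts\|v(s)\|_{L^p}^pds,\qquad Q_j(t):=\la|v(t)|^p\ra_{j,t},\qquad Q:=\max_jQ_j.
\]
The function $y$ is non-decreasing, and $ty'(t)\le CQ(t)$ by (\ref{holder}). Put $t_j:=\max\{1,2^j/(8k)\}$, and note that $t_j\le t$ whenever $A_j(t)$ is non-empty. All the theorems rest on the following a priori estimates.

\begin{lem}\label{apriori}
For $1\le t<T$ and $j\ge0$,
\begin{align}
[v-\e z-y(t_j)W]_{j,t}&\le C\sup_{s\le t}Q(s),\label{A}\\
[v-\e v_L]_{j,t}&\le C\int_1^t\Big(1-\frac st\Big)^{-d}\min\Big\{1,\frac{2^j}{s}\Big\}^\delta Q_j(s)\frac{ds}{s}.\label{B}
\end{align}
\end{lem}

\begin{proof}
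In Duhamel's formula $v=\e v_L+\int_1^tE(t,s)|v(s)|^pds$, use Lemma \ref{far} for $s<t_j$ and Lemma \ref{near} for $s>t_j$. This gives
\[
[v-\e v_L-(y(t_j)-\e m)W]_{j,t}\le C\int_1^t\Big(1-\frac st\Big)^{-d}\min\Big\{\frac s{2^j},\frac{2^j}{s}\Big\}^\delta Q_j(s)\frac{ds}{s}.
\]
Since $d<1$, the integral of the kernel is uniformly bounded, and (\ref{A}) follows. For $1<s<t_j$ we have $Q_j(s)=Q(s)$. Hence $0\le y(t_j)-\e m\le C\int_1^{t_j}Q_j(s)\,ds/s$, which yields (\ref{B}).
\end{proof}

Set
\[
Z_j(t):=\sup_{s\le t}\max_{i\le j}[v-\e v_L]_{i,s},\qquad Z:=\max_jZ_j.
\]
The functions $Z_j$, $Z$ and $Q$ are continuous, and $Z(1)=0$. By (\ref{cont}), both $Z$ and $Q$ are unbounded on $[1,T)$ if $T<\infty$.

\medskip\noindent
{\bf Proof of Theorems \ref{T1} and \ref{T2} with $p<p_F(n)$.}
Here $\sigma>0$. Let $b_*:=b$ if $m\ne0$, and $b_*:=b-\sigma>0$ if $m=0$. In the latter case our hypothesis gives $p\delta_0>\sigma$. In both cases (\ref{power}) and Lemma \ref{free} imply
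\[
Q(s)\le C\{\e^ps^{b_*}+s^bZ(s)^p\}.
\]
By (\ref{B}), we get $Z(t)\le C_1\{\e^pt^{b_*}+t^bZ(t)^p\}$. Define $T_*$ by
\begin{equation}\label{Tstar}
\e^{p(p-1)}T_*^{\,b+(p-1)b_*}=1.
\end{equation}
If $Z(t)=2C_1\e^pt^{b_*}$ at some time $t$, then $1\le(2C_1)^p(t/T_*)^{b+(p-1)b_*}$. By continuity, there is $c_1\in(0,1)$ such that for small $\e$
\begin{equation}\label{Zsub}
T>c_1T_*,\qquad Z(c_1T_*)\le C\e^pT_*^{b_*}=CT_*^{-b/(p-1)}.
\end{equation}
If $m\ne0$, then $T_*=\e^{-(p-1)/b}$. If $m=0$, then
\[
b+(p-1)b_*=p+1-(n-a)p(p-1)=\gamma(p,n+\mu)/2,
\]
so $T_*=\e^{-2p(p-1)/\gamma(p,n+\mu)}$. \hfill$\Box$

\medskip\noindent
{\bf Proof of Theorem \ref{T3}.}
Here $\sigma<0$, so (\ref{power}) and Lemma \ref{free} give $Q(s)\le Cs^{(n+1)\sigma}(\e+Z(s))^p$. Hence $Z(t)\le C(\e+Z(t))^p$ by (\ref{B}), uniformly in $t$. For small $\e$, continuity gives $Z\le\e$ on $[1,T)$, and therefore $T=\infty$. \hfill$\Box$

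\medskip
In the rest of this section $p=p_F(n)$, so that $\sigma=b=0$. Define
\[
(\eta,G_0):=\left\{\begin{array}{ll}(\e,0)&\mbox{if }m\ne0,\\(\e^{2p/(p+1)},G)&\mbox{if }m=0,\end{array}\right.\qquad L:=\eta^{-(p-1)/2}.
\]
Thus $L=\e^{-1/n}$ or $L=\e^{-(n+2)/(n(n+1))}$, respectively. Moreover
\begin{equation}\label{scales}
\frac\eta L=\eta^pL=\eta^{(p+1)/2},\qquad\e^p=\left\{\begin{array}{ll}o(\eta/L)&\mbox{if }m\ne0,\\\eta/L&\mbox{if }m=0.\end{array}\right.
\end{equation}
Let $u$ be the maximal solution of
\begin{equation}\label{ODE}
u''=\kappa|u|^p,\qquad u(0)=m,\quad u'(0)=G_0.
\end{equation}
It is increasing and satisfies
\begin{equation}\label{energy}
(u')^2=G_0^2+\frac{2\kappa}{p+1}\big(|u|^pu-|m|^pm\big).
\end{equation}
Separating variables, we find that $u$ tends to $+\infty$ at the time $S$, where $S=S_\pm$ if $\pm m>0$ and $S=S_0$ if $m=0$. So (\ref{goal1}) amounts to $L^{-1}\log T\to S$.

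For $0\le\tau<\log T$ put
\[
Y(\tau):=y(e^\tau),\qquad I(\tau):=\int_0^\tau|Y|^p,\qquad D(\tau):=\frac\eta L+I(\tau).
\]
Fix $\zeta$ with $1/2<\zeta<(p+1)/4$, and let
\[
\tau_\e:=\sup\big\{\tau<\min\{\log T,(S+1)L\}:I(\tau)\le\eta^\zeta\big\}.
\]
Below, $o(1)$ denotes a quantity which tends to $0$ as $\e\to0$, uniformly in $\tau$.

\begin{prop}\label{key}
For small $\e$ one has $\tau_\e<\log T$, and $0\le Y'\le CD$ on $[0,\tau_\e]$. Moreover
\begin{equation}\label{Yeq}
Y'=\e^pG_0+\kappa I+o(1)D\qquad\mbox{for }\sqrt L\le\tau\le\tau_\e.
\end{equation}
\end{prop}

\begin{proof}
Write $t=e^\tau$, $\bar Q=\sup_{s\le t}Q(s)$ and $\bar Y=\max_{[0,\tau]}|Y|$. Let $\|\cdot\|_*$ be the norm $(t^2/2\nu)^{1/p}\|\cdot\|_{L^p}$. By (\ref{power}) and (\ref{holder}), for $w$ supported in $\{\beta\ge1\}$,
\[
Y'=\|v\|_*^p,\qquad Q=\sum_j[v]_{j,t}^p,\qquad\|w\|_*^p\le C\sum_j[w]_{j,t}^p.
\]
Decompose $v=\e z+U+w$, where $U:=y(t_j)W$ on $A_j(t)$. There are at most $C(1+\tau)$ layers, so Lemma \ref{free} and (\ref{A}) give
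\begin{equation}\label{zw}
\sum_j[\e z]_{j,t}^p\le C\e^p,\qquad\sum_j[w]_{j,t}^p\le C(1+\tau)\bar Q^p.
\end{equation}

\emph{Step 1: the main term.} We have $ap=1$ and $2\nu p=n$. For $8k\le2^j\le t/2$, polar coordinates give
\begin{align*}
\|W1_{A_j(t)}\|_*^p&=2\kappa\int_{2^j-k\le t-r<2^{j+1}-k}\Big(\frac rt\Big)^{n-1}\frac{t}{t+r}\,\frac{dr}{t-r}\\
&=\kappa\log2+O(2^{-j}+2^j/t).
\end{align*}
The last expression is also valid for the other layers, since the left side is bounded. The sum of the errors over $j$ is bounded.

Apart from a bounded number of repetitions of $0$, the points $\log t_j$ form a grid of mesh $\log2$, which starts at $0$ and ends within a bounded distance of $\tau$. As $Y$ is monotone, $|Y|^p$ has total variation at most $2\bar Y^p$ on $[0,\tau]$. Hence the Riemann sum $(\log2)\sum_j|y(t_j)|^p$ equals $I+O(\bar Y^p)$. We conclude that
\begin{equation}\label{U}
\|U\|_*^p=\kappa I+O(\bar Y^p),\qquad\sum_j[U]_{j,t}^p\le C(I+\bar Y^p).
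\end{equation}

\emph{Step 2: the bootstrap.} Suppose that $\bar Q\le C_2D$ up to some time $\tau<\tau_\e$, with a constant $C_2$ to be chosen. Since $D\le2\eta^\zeta$ and $\zeta>1/2$,
\[
L\bar Q^p\le C_2^pLD^{p-1}D\le CC_2^p\,\eta^{(p-1)(\zeta-1/2)}D=o(1)D.
\]
By (\ref{zw}) and $\tau\le(S+1)L$, it follows that $\sum_j[w]^p_{j,t}=o(1)D$.

Next, $\bar Y\le\e|m|+|Y(\tau)|$ by monotonicity, and $0\le Y'\le C\bar Q$ on $[0,\tau]$. Put $\ell=L^{1/p}$. If $\tau\le\ell$, compare $Y(\tau)$ with $Y(0)=\e m$. Otherwise compare it with the value of least modulus of $Y$ on $[\tau-\ell,\tau]$. In view of (\ref{scales}), this gives
\begin{equation}\label{Ybar}
\bar Y^p\le C\big(\e^p|m|^p+I/\ell+L\bar Q^p\big)=o(1)D.
\end{equation}
Now (\ref{zw}), (\ref{U}) and $\e^p\le D$ show that $Q\le(C_3+o(1))D$, where $C_3$ does not depend on $C_2$. We may also assume $Q(1)\le C_3D(0)$. Take $C_2=3C_3$. Since $D$ is non-decreasing, the hypothesis improves to $\bar Q\le2C_3D$ for small $\e$. By continuity it holds on all of $[0,\tau_\e)$. Thus $Q$ is bounded there, so $\tau_\e<\log T$. Also $Y'\le CD$.

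\emph{Step 3: the asymptotic formula.} Fix an integer $J\ge1$ and let $\Omega=\{\beta<2^J\}$. By Lemma \ref{free} and (\ref{Ybar}),
\[
\|\e z1_{\Omega^c}\|_*^p+\|U1_\Omega\|_*^p\le C\big(\e^p2^{-Jp\delta_0}+J\bar Y^p\big)\le C\big(2^{-Jp\delta_0}+J\,o(1)\big)D.
\]
The remaining parts $\e z1_\Omega$ and $U1_{\Omega^c}$ have disjoint supports. The norms of $\e z$ and $U$ are $O(D^{1/p})$, and $\|w\|_*=o(1)D^{1/p}$. Letting first $\e\to0$ and then $J\to\infty$, we obtain
\[
\|v\|_*^p=\|\e z\|_*^p+\|U\|_*^p+o(1)D=\|\e z\|_*^p+\kappa I+o(1)D.
\]
If $m\ne0$, then $\|\e z\|_*^p=o(1)D$ by (\ref{scales}). If $m=0$, then $z=v_L$, and Lemma \ref{rad} gives $\|\e z\|_*^p=\e^p(G+o(1))$ for $\tau\ge\sqrt L$. This proves (\ref{Yeq}).
\end{proof}

\noindent
{\bf Proof of Theorems \ref{T1} and \ref{T2} with $p=p_F(n)$.}
Put
\[
u_\e(s):=\frac{Y(Ls)}{\eta},\qquad I_\e(s):=\int_0^s|u_\e|^p,\qquad s_\e:=\frac{\tau_\e}{L}.
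\]
By Proposition \ref{key} and (\ref{scales}), on $[0,s_\e]$ we have
\begin{equation}\label{sys}
u_\e'=G_0+\kappa I_\e+r_\e(1+I_\e),\qquad I_\e'=|u_\e|^p,\qquad(u_\e,I_\e)(0)=(m,0).
\end{equation}
Here $|r_\e|\le C$, and $r_\e\to0$ uniformly on $[L^{-1/2},s_\e]$. In particular $\|r_\e\|_{L^1(0,s_\e)}\to0$. Since $\tau_\e<\log T$, the definition of $\tau_\e$ shows that
\begin{equation}\label{alt}
s_\e=S+1\qquad\mbox{or}\qquad I_\e(s_\e)=\eta^{\zeta-(p+1)/2},
\end{equation}
and the last quantity tends to infinity.

With $r_\e=0$, the system (\ref{sys}) is solved by $(u,I_0)$, where $u$ is given by (\ref{ODE}) and $I_0=(u'-G_0)/\kappa$. Fix $S'\in(0,S)$. The vector field is locally Lipschitz. So, as long as $s\le\min\{S',s_\e\}$ and $(u_\e,I_\e)$ stays within distance $1$ of $(u,I_0)$, Gronwall's inequality bounds this distance by $C(S')\|r_\e\|_{L^1}$. For small $\e$ the distance therefore never reaches $1$. By (\ref{alt}) we conclude that
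\begin{equation}\label{conv}
s_\e>S'\ \mbox{ for small }\e,\qquad(u_\e,I_\e)\to(u,I_0)\ \mbox{ uniformly on }[0,S'].
\end{equation}
Since $\log T>Ls_\e$ and $S'<S$ is arbitrary, $\liminf L^{-1}\log T\ge S$. \hfill$\Box$

\section{Proof of Theorem \ref{T4} and Theorem \ref{T5}}
We begin with a blow-up criterion in terms of $y$. In each case it will then suffice to show that $y$ becomes positive and large enough.

\begin{lem}\label{test}
Let $1<p\le p_F(n)$. Then
\begin{equation}\label{ybound}
y(t)\le Ct^{-b/(p-1)}\qquad\mbox{for }1\le t<T/2.
\end{equation}
If $p=p_F(n)$ and $y(t_0)\ge A$ for some $t_0<T$ and $0<A\le1$, then
\begin{equation}\label{fujita}
\log T\le\log t_0+CA^{1-p}.
\end{equation}
\end{lem}

\begin{proof}
Let $M(s)=\int v\,dx$. By (\ref{mass}), $y=M+sM'/(2\nu)$. By H\"older's inequality on the support of $v$, we have $|M|\le Cs^{n/p'-1/p}(y')^{1/p}$. Take a smooth function $0\le\psi_0\le1$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Set $\psi(s)=\psi_0(s/t)^{2p'}$ and $X=\int_t^{2t}y'\psi\,ds$. Two integrations by parts give
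\[
y(t)+X=\int_t^{2t}M\Big\{\frac{(s\psi')'}{2\nu}-\psi'\Big\}ds\le\frac Ct\int_t^{2t}|M|\psi^{1/p}ds\le Ct^{-b/p}X^{1/p}.
\]
Young's inequality yields (\ref{ybound}).

Now let $b=0$. Since $0\le X\le y(2t)-y(t)$, we get $y(2t)-y(t)\ge cy(t)^p$ whenever $y(t)>0$ and $2t<T$. So $y$ passes from the level $2^iA$ to the level $2^{i+1}A$ within $1+C(2^iA)^{1-p}$ doublings of $t$. By (\ref{ybound}), at most $C(1+\log(1/A))$ such levels can be passed before the time $T/2$. Summing over $i$ gives (\ref{fujita}).
\end{proof}

\subsection{The sub-critical case}
Let $1<p<p_F(n)$, and let $T_*$ be as in (\ref{Tstar}). It suffices to find $T_1\le CT_*$ such that
\begin{equation}\label{suff}
T\le T_1\qquad\mbox{or}\qquad y(T_1)\ge cT_*^{-b/(p-1)}.
\end{equation}
Indeed, $y$ is non-decreasing, so (\ref{ybound}) then gives $T\le CT_*$.

\medskip\noindent
{\bf Proof of Theorem \ref{T4} with $p<p_F(n)$.}
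Here $T_*^{-b/(p-1)}=\e$. If $m>0$, then (\ref{suff}) holds with $T_1=1$.

Let $m<0$. We show that a thin region along the light cone stays nearly linear well beyond the time $T_*$, and produces enough mass to make $y$ positive. Put $\delta':=\min\{\delta,\sigma\}$, so that $b-\sigma-\delta'>0$. For a small $h>0$, to be fixed independently of $\e$, define $T_1$ by
\[
\e^{p-1}T_1^b=h^{-\sigma-\delta'/2},
\]
and assume $T>T_1$. Choose $j$ with $hT_1/2<2^j\le hT_1$. Then $j\to\infty$ as $\e\to0$. By (\ref{power}) and Lemma \ref{free},
\[
Q_j(s)\le C(\e+Z_j(s))^ps^b\min\{1,2^j/s\}^\sigma.
\]
We insert this in (\ref{B}) for each $i\le j$, and use $\min\{1,r\}^{\sigma+\delta}\le r^{\sigma+\delta'}$. For $t\le T_1$ we obtain
\[
Z_j(t)\le C(\e+Z_j(t))^p\,T_1^bh^{\sigma+\delta'}=C\e h^{\delta'/2}\big(1+Z_j(t)/\e\big)^p.
\]
For small $h$, continuity gives $Z_j(T_1)\le C\e h^{\delta'/2}$.

Let $T_1/2\le s\le T_1$ and $h\le1/8$. Then $|A_j(s)|\asymp s^{n-1}2^j$, and $W\asymp s^{-(n-a)}2^{-ja}$ on $A_j(s)$. From $v=\e mW+\e z+(v-\e v_L)$, (\ref{holder}) and Lemma \ref{free}, we get
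\[
s^{2/p}\|v(s)\|_{L^p(A_j(s))}\ge\e\big\{s^b(2^j/s)^\sigma\big\}^{1/p}\big(c|m|-C2^{-j\delta_0}-Ch^{\delta'/2}\big).
\]
If $h$ is small, and then $\e$ is small, the last factor is at least $c|m|/2$. Integration over $[T_1/2,T_1]$ gives
\[
y(T_1)\ge\e m+c\e^pT_1^bh^\sigma=\e\big(m+ch^{-\delta'/2}\big),
\]
with $c$ independent of $h$. Fixing $h$ small enough, we get $y(T_1)\ge\e$, and (\ref{suff}) follows. \hfill$\Box$

\medskip\noindent
{\bf Proof of Theorem \ref{T5} with $p<p_F(n)$.}
Take $T_1=c_1T_*$ as in (\ref{Zsub}). Since $b_*=b-\sigma<b$, (\ref{Tstar}) shows that $T_*^{-b/(p-1)}=o(\e)$. Hence $Z(T_1)=o(\e)$. With $R$ from Lemma \ref{rad}, (\ref{holder}) gives
\[
s^2\int_{\beta<R}|v-\e v_L|^pdx=o(\e^p)s^{b_*}\qquad(s\le T_1).
\]
Together with (\ref{front}), this yields $s^2\|v(s)\|_{L^p}^p\ge c\e^ps^{b_*}$ for $T_1/2\le s\le T_1$. As $y(1)=0$, we get $y(T_1)\ge c\e^pT_*^{b_*}=cT_*^{-b/(p-1)}$, which is (\ref{suff}). \hfill$\Box$

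\subsection{The critical case}
\noindent
{\bf Proof of Theorems \ref{T4} and \ref{T5} with $p=p_F(n)$.}
We keep the notation of Section 3. By (\ref{energy}), the ratio $I_0^2/u^{p+1}$ has a positive finite limit as $s\to S$. Take $S'<S$ close to $S$, and then $\e$ small. By (\ref{conv}), at $s=S'$ we have $u_\e\ge u(S')/2>0$, $I_\e\ge1$, and
\begin{equation}\label{comp}
c\,u_\e^{p+1}\le I_\e^2\le Cu_\e^{p+1}.
\end{equation}
Here and below, the constants are independent of $S'$ and $\e$.

On $[S',s_\e]$, both $u_\e$ and $I_\e$ are non-decreasing, and (\ref{sys}) gives $\kappa I_\e/2\le u_\e'\le CI_\e$. Hence $(I_\e^2)'=2I_\e u_\e^p$ is comparable to $(u_\e^{p+1})'$. So (\ref{comp}) holds on the whole of $[S',s_\e]$, with adjusted constants. It follows that $u_\e'\ge cu_\e^{(p+1)/2}$ there, and therefore
\[
s_\e\le S'+Cu(S')^{-(p-1)/2}.
\]
Letting $\e\to0$ and then $S'\to S$, we obtain $\limsup s_\e\le S$.

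In particular the second alternative in (\ref{alt}) holds for small $\e$. By (\ref{comp}),
\[
y(e^{\tau_\e})=\eta u_\e(s_\e)\ge c\,\eta\,I_\e(s_\e)^{2/(p+1)}=c\,\eta^{2\zeta/(p+1)}.
\]
Now (\ref{fujita}) and $2\zeta/(p+1)<1/2$ give
\[
\log T\le Ls_\e+C\eta^{-2\zeta(p-1)/(p+1)}=Ls_\e+o(L).
\]
Thus $\limsup L^{-1}\log T\le S$, which completes the proof. \hfill$\Box$

\end{document}
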